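# Disks and annuli: the minimizers of a planar liquid drop model with kernels of finite first moment, at every mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize $P(E)-\gamma P_{G_\varepsilon}(E)$ among planar sets of area $\pi$, where the nonlocal perimeter $P_{G_\varepsilon}$ tends to the perimeter $P$ as $\varepsilon\to0$. This is a liquid drop model with screened repulsion, in which small $\varepsilon$ means large mass. The disk was known to be the minimizer for $\gamma<1$ and $\varepsilon$ small enough.

We treat every $\varepsilon>0$ and every $\gamma\le1$, including the critical value. If the kernel is radially nonincreasing, minimizers exist and each of them is a disk or an annulus. The annuli are concentric if the kernel is strictly decreasing. We locate the transition between the two shapes at large mass and deduce a conjecture of Muratov, Novaga and Simon. For an arbitrary radial kernel, the disk is the only minimizer at every mass as soon as $\gamma\le0.999$.

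The main tool is a new isoperimetric inequality for the chord lengths of a Jordan domain. It contains both the classical and the elastic isoperimetric inequalities.

**Contents**

1. Introduction
2. Preliminaries
3. Disks are optimal among Jordan domains
4. Minimizers are disks or annuli

Appendix A. An additional computation for Section 3

## 1. Introduction

Given a kernel $G:\mathbb R^2\to[0,+\infty)$, the nonlocal perimeter of a measurable set $E\subset\mathbb R^2$ is
$$P_G(E):=2\iint_{E\times E^c}G(x-y)\,dx\,dy .$$
Set $G_\varepsilon(x):=\varepsilon^{-3}G(x/\varepsilon)$. For $\varepsilon>0$ and $\gamma\in(0,1]$, we study the problem
$$\min\Big\{\mathcal F(E):=P(E)-\gamma P_{G_\varepsilon}(E)\ :\ |E|=\pi\Big\}.\tag{$\mathcal P_{\gamma,\varepsilon}$}$$
We always assume the following.

- **(H1)** $G(x)=g(|x|)$ for a measurable function $g\ge0$.
- **(H2)** $\int_{\mathbb R^2}|x|G(x)\,dx=\pi/2$.

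With this normalization, the *critical energy* $\mathcal E:=P-P_{G_\varepsilon}$ is nonnegative, and on a fixed set it vanishes as $\varepsilon\to0$. Where indicated, we also assume:

- **(H3)** $g$ is nonincreasing.

If $G$ is integrable, a dilation turns $(\mathcal P_{\gamma,\varepsilon})$ into the liquid drop problem
$$\min\Big\{P(E)+\iint_{E\times E}\widetilde G(x-y)\,dx\,dy\ :\ |E|=\pi\varepsilon^{-2}\Big\},\qquad \widetilde G=2\gamma G .$$
The condition $\gamma\le1$ then reads $\int|x|\widetilde G\le\pi$.

For the Coulomb kernel, minimizers are balls up to a critical mass and do not exist beyond it. This was proved by Chodosh and Gianocca [7] in $\mathbb R^3$ and by Luo and Wei [18] in the plane; see [15] for earlier results. Screened kernels behave differently. For $\gamma<1$, Pegon [22] showed that minimizers exist for small $\varepsilon$ and converge to a ball. Merlet and Pegon [19] proved that in the plane they are disks for $\varepsilon<\varepsilon_A(G,\gamma)$. Goldman, Merlet and Pegon [13] extended this to all dimensions. These results are perturbative, and the threshold $\varepsilon_A$ in [19] is at best of order $(1-\gamma)^{5/2}$. Existence at arbitrary mass is studied in [3, 6]. For some screened kernels in $\mathbb R^3$, minimizers which are not balls are exhibited in [4].

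Near $\gamma=1$, the disk does lose its minimality. For the Yukawa kernel, Muratov, Novaga and Simon [20] showed that if $(1-\gamma)/\varepsilon^2$ has a positive limit, then $\varepsilon^{-2}\mathcal F$ $\Gamma$-converges to a combination of perimeter and elastic energy. By [14], the minimizers of the limit are disks or annuli, with a hole that can sit anywhere. It is conjectured in [20, Conjecture 2.6] that for small $\varepsilon>0$ the minimizers are exactly disks or *concentric* annuli. The difficulty noted there is that the position of the hole is decided by exponentially small terms.

Our main result classifies the minimizers without any asymptotic analysis. For $\rho\ge0$, let
$$A_\rho:=B_R\setminus B_\rho,\qquad R=\sqrt{1+\rho^2},$$
so that $A_0=B_1$.

**Theorem A (Minimizers are disks or annuli).** *Assume (H1)–(H3). For every $\gamma\in(0,1]$ and every $\varepsilon>0$, problem $(\mathcal P_{\gamma,\varepsilon})$ has a minimizer. Up to a translation, every minimizer is either $B_1$ or a set $B_R\setminus B_\rho(y)$ with $\rho>0$, $R^2=1+\rho^2$ and $|y|\le R-\rho$.*

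*In the second case $A_\rho$ is a minimizer too, and $y=0$ unless $g(\cdot/\varepsilon)$ is constant on $(R-\rho-|y|,\,R+\rho+|y|)$. In particular, if $g$ is strictly decreasing, every minimizer is a disk or a concentric annulus.*

Annuli only occur in a very narrow range of $\gamma$. The next statement requires neither monotonicity nor regularity of the kernel.

**Theorem B (Minimality of the disk).** *Assume (H1) and (H2). Up to translations, $B_1$ is the unique minimizer of $(\mathcal P_{\gamma,\varepsilon})$ in each of the following cases:*

1. *$\gamma\le0.999$ and $\varepsilon>0$ is arbitrary;*
2. *$\gamma\,\mathcal E(B_1)<4\pi(1-\gamma)$. For each $\gamma<1$, this holds when $\varepsilon$ is small enough.*

To describe the transition, set
$$b:=\frac16\int_0^\infty g(r)r^4\,dr,\qquad \sigma_*:=\max_{u>1}\ \frac1{u-1}\Big(1-\frac{4u^3}{u^4-1}\Big)\approx0.0718 .$$

**Theorem C (The transition).** *Assume (H1)–(H3). For each $\varepsilon>0$, there is $\gamma_c(\varepsilon)\in(0.999,+\infty]$ with the following property for $\gamma\in(0,1]$. If $\gamma<\gamma_c(\varepsilon)$, the disk is the only minimizer. If $\gamma>\gamma_c(\varepsilon)$, all minimizers are annuli. Moreover, if $b<\infty$, then*
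$$\gamma_c(\varepsilon)=1-\sigma_*b\,\varepsilon^2+o(\varepsilon^2)\qquad\text{as }\varepsilon\to0 .$$

Thus, when $b<\infty$, the optimal threshold $\varepsilon_A$ is asymptotic to $\big((1-\gamma)/(\sigma_*b)\big)^{1/2}$ as $\gamma\to1$. At $\gamma=1$, large minimizers are annuli. Theorems A and C imply the conjecture of [20], see Remark 4.2.

These results rest on an inequality in which no kernel appears. A *chord* of $E$ is a connected component of the intersection of $E$ with a line. Let $\ell$ be its length and $\mu_E$ the invariant measure on chords, whose total mass is $P(E)$ (see Section 2). We set
$$c_r(E):=\int(r-\ell)_+\,d\mu_E .$$

**Theorem 1 (Chord inequality).** *Let $E$ be a Jordan domain with rectifiable boundary, and let $B$ be a disk of the same area. Then $c_r(E)\ge c_r(B)$ for every $r>0$.*

For large $r$, this is the isoperimetric inequality. For smooth $E$ with curvature $\kappa$, one has $c_r(E)=\frac{r^3}{24}\int_{\partial E}\kappa_+^2+o(r^3)$ as $r\to0$. In that limit we recover the elastic isoperimetric inequality
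$$|E|\Big(\int_{\partial E}\kappa^2\Big)^2\ge4\pi^3 .$$
It is due to Gage [12] for convex sets, and to Bucur and Henrot [5] and Ferone, Kawohl and Nitsch [10] for Jordan domains. Like that inequality, Theorem 1 fails for large thin annuli. It should be distinguished from chord inequalities at fixed perimeter, such as those of [17]. Averaging in $r$ gives the following.

**Theorem 2 (The disk minimizes the critical energy among Jordan domains).** *Assume (H1) and (H2), and let $E$ and $B$ be as in Theorem 1. Then*
$$P_G(E)-P_G(B)\le P(E)-P(B).$$
*If $g>0$ on some interval $(0,r_0)$, equality holds only if $E$ is a disk.*

Let us outline the proof of Theorem 1. If the inequality fails for a polygon, we minimize the deficit jointly with respect to $r$ and to the relatively convex subsets of that polygon. Minimality with respect to the set bounds the curvature at a boundary point by the angle filled by the short chords issued from that point. Minimality with respect to $r$ says that there are fewer short chords than in the disk. These two facts contradict a version of the affine isoperimetric inequality for nonconvex curves.

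Several ingredients have precedents. The critical energy is sliced along lines in [19] and [8], and written as a boundary integral in [21, 20]. The idea of locating convex arcs that enclose disjoint regions of a Jordan domain comes from [5, 10, 11], and Proposition 3.1 is a variant of it. The separate treatment of outer boundaries and holes in Section 4 follows what is done for the elastic energy in [14]. That centering a circular hole lowers the energy is [20, Proposition 2.7].

We make no claim for $\gamma>1$, and the constant $0.999$ is not optimal.

### Outline of the paper

Section 2 decomposes the energy according to the length of the interactions and recalls the results we use. Section 3 proves Theorems 1 and 2. Section 4 proves Theorems A, B and C. An elementary inequality is deferred to the appendix.

### Notation

*Sets.* We write $|E|$ for the area of $E$, $B_r(x)$ for the open disk of radius $r$ centered at $x$, and $B_r=B_r(0)$. Sets of finite perimeter are identified up to negligible sets. A Jordan domain is the bounded open set enclosed by a Jordan curve.

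*Curves.* Boundaries are oriented counterclockwise, $\nu$ is the outer normal, and the curvature $\kappa$ is positive on disks. Integrals over curves and over $\mathbb S^1$ are taken with respect to length. We also write $|\cdot|$ for the measure of subsets of $\mathbb S^1$ and of $\mathbb R^2\times\mathbb S^1$.

## 2. Preliminaries

Let $E$ have finite area and finite perimeter. For almost every $\omega\in\mathbb S^1$ and $y\in\omega^\perp$, the slice $E\cap(y+\mathbb R\omega)$ is equivalent to a finite union of segments with disjoint closures. These segments are the chords of $E$. We define $\mu_E$ by
$$\int f(\ell)\,d\mu_E:=\frac12\int_{\mathbb S^1}\int_{\omega^\perp}\ \sum_{\text{chords in }y+\mathbb R\omega}f(\ell)\ dy\,d\omega .$$
By the slicing theorem [2, Theorem 3.103] and Fubini's theorem, $\int1\,d\mu_E=P(E)$ and $\int\ell\,d\mu_E=\pi|E|$.

For $r>0$, set
$$M_r(E):=\tfrac12\big|\{(x,\omega):x+t\omega\in E\text{ for a.e. }t\in(0,r)\}\big|=\int(\ell-r)_+\,d\mu_E,$$
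$$N_r(E):=\tfrac12\big|\{(x,\omega):x\in E,\ x+r\omega\in E\}\big| .$$
Then
$$c_r(E)=rP(E)-\pi|E|+M_r(E).\tag{2.1}$$
We also define
$$e_r(E):=rP(E)-\pi|E|+N_r(E)=rP(E)-\frac14\int_{\mathbb S^1}\|\mathbf 1_E-\mathbf 1_E(\cdot+r\omega)\|_{L^1}\,d\omega .\tag{2.2}$$
We have $M_r\le N_r$, with equality for convex sets. Hence
$$e_r(E)\ge c_r(E)\ge\big(rP(E)-\pi|E|\big)_+ .\tag{2.3}$$

Let $dm(r):=4\varepsilon^{-3}g(r/\varepsilon)\,r\,dr$. By (H2), $\int r\,dm=1$. In polar coordinates, $P_{G_\varepsilon}=\int(rP-e_r)\,dm$, so that
$$\mathcal E(E)=\int_0^\infty e_r(E)\,dm(r),\qquad \mathcal F=(1-\gamma)P+\gamma\,\mathcal E .\tag{2.4}$$

For $a=\pi R^2$, we write $\Phi_r(a):=e_r(B_R)=c_r(B_R)$.

**Lemma 2.1.** *If $r\ge2R$, then $\Phi_r(a)=2\pi Rr-\pi a$. If $r=2R\sin\varphi$ with $\varphi\in(0,\pi/2)$, then $\Phi_r(a)=a(4\sin\varphi-2\varphi-\sin2\varphi)$, and*
$$\partial_r\Phi_r(a)=2\pi R(1-\cos\varphi),\qquad \partial_a\Phi_r(a)=-2(\varphi-\sin\varphi).\tag{2.5}$$
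*For each $r>0$, the function $a\mapsto\Phi_r(a)/a$ is strictly decreasing. Finally, $\Phi_r(a)\le\pi r^3/(2R)$ for all $r$, and*
$$\frac{\pi r^3}{12R}\le\Phi_r(a)\le\frac{\pi r^3}{12R}\Big(1+0.29\,\frac{r^2}{4R^2}\Big)\qquad\text{for }r\le2R.\tag{2.6}$$

*Proof.* Two disks of radius $R$ whose centers are at distance $2R\sin\varphi$ overlap in an area $R^2(\pi-2\varphi-\sin2\varphi)$. This gives the formulas for $\Phi$, and differentiation gives (2.5) and the monotonicity.

By (2.5), for $r\le 2R$,
$$\Phi_r(a)=2\pi R\int_0^r\Big(1-\sqrt{1-s^2/4R^2}\Big)ds=\frac{\pi r^3}{12R}\,\chi\Big(\frac r{2R}\Big).$$
Here $\chi$ is an even power series with nonnegative coefficients, with $\chi(0)=1$ and $\chi(1)=\frac32(4-\pi)<1.29$. This proves (2.6). For $r\ge2R$, we have $\Phi_r(a)\le2\pi Rr\le\pi r^3/(2R)$. ∎

We use the following structure theorem of Ambrosio, Caselles, Masnou and Morel [1, Theorems 1 and 7, Corollary 1].

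**Theorem 2.2.** *Let $E\subset\mathbb R^2$ have finite area and finite perimeter. There are at most countably many Jordan domains $U_j$ and $H_{jk}$, with rectifiable boundaries, such that the following holds up to negligible sets.*

- *For each $j$, the holes $H_{jk}$ are pairwise disjoint subsets of $U_j$.*
- *With $H_j:=\bigcup_kH_{jk}$, the set $E$ is the disjoint union of the sets $U_j\setminus H_j$.*
- *$P(E)=\sum_jP(U_j)+\sum_{j,k}P(H_{jk})$.*

*Moreover, the perimeter of a Jordan domain with rectifiable boundary is the length of that boundary.*

We also need three classical results.

- *Blaschke's affine isoperimetric inequality* [23, §10.5]. A planar convex body $K$ satisfies $\int_{\partial K}\kappa^{1/3}\le2\pi(|K|/\pi)^{1/3}$. The integral of $\kappa^{1/3}$ along a convex arc is invariant under area-preserving affine maps.
- *Riesz's rearrangement inequality* [16, Theorem 3.7]. For given areas $|H|$ and $|U|$, the integral $\iint_{H\times U}\mathbf 1_{B_t}(x-y)\,dx\,dy$ is maximal when $H$ and $U$ are concentric disks.
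- *Tietze's theorem* [24]. A closed, connected, locally convex subset of $\mathbb R^2$ is convex.

## 3. Disks are optimal among Jordan domains

### 3.1. An affine inequality for piecewise convex domains

We call a Jordan domain *piecewise convex* if its boundary consists of finitely many $C^{1,1}$ arcs with $\kappa\ge0$, and the interior angle at every corner lies in $(\pi,2\pi)$. There may be no corner. Along such a boundary, the tangent angle $\theta$ is Lipschitz and nondecreasing between corners, and it jumps down at corners.

**Proposition 3.1.** *Let $\Omega$ be piecewise convex. There is a Borel set $S\subset\partial\Omega$, on which $\kappa>0$, such that*
$$\int_S\kappa\ge2\pi\qquad\text{and}\qquad\int_S\kappa^{1/3}\le2\pi\Big(\frac{|\Omega|}{\pi}\Big)^{1/3}.$$

*Proof.* Call *quarter* a pair $(S',a)$, where $S'\subset\{\kappa>0\}$ and $a\ge0$ satisfy
$$\int_{S'}\kappa^{1/3}\le\frac\pi2\Big(\frac{4a}\pi\Big)^{1/3}.$$
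We call $\int_{S'}\kappa$ its *angle* and $a$ its *area*. By concavity of the cube root, it suffices to find four quarters with disjoint sets $S'$, total angle at least $2\pi$, and total area at most $|\Omega|$. We proceed in four steps.

*Step 1. Cuts and caps.* Rotate $\Omega$ so that $\partial\Omega$ contains no horizontal segment, no one-sided tangent at a corner is horizontal, and the corners have distinct heights. Only countably many rotations are excluded. The height then has finitely many local extrema on $\partial\Omega$. We call them *tips* if they are $C^1$ points, and *forks* if they are corners.

A *cut* is a connected component of the intersection of $\overline\Omega$ with a horizontal line, provided this component meets $\Omega$. It is a segment, and $\partial\Omega$ crosses the line transversally at its endpoints. The components of $\Omega$ minus a cut are the *caps* of that cut. There are two kinds of cuts.

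- A *regular* cut contains no fork. It has two caps, one on each side.
- Otherwise the cut contains exactly one fork, in its interior, and its endpoints are $C^1$ points. It has three caps: a *long* cap on one side, and two *short* caps on the other side, separated by the fork.

Each cap $C$ is bounded by a horizontal segment, its *base*, and by an arc of $\partial\Omega$. After a rotation by $\pi$ if needed, $C$ lies above its base near the base. Normalize $\theta$ on the open arc so that its initial value lies in $(0,\pi)$. By the theorem of turning tangents applied to $\partial C$, its final value lies in $(\pi,2\pi)$. We set
$$\alpha_+(C):=\pi-\inf\theta,\qquad\alpha_-(C):=\sup\theta-\pi,\qquad\operatorname{osc}(C):=\alpha_+(C)+\alpha_-(C).$$
We say that $C$ is *low* if $\operatorname{osc}(C)\le\pi$, and *high* otherwise.

Let $C$ and $C'$ be caps on opposite sides of a cut. Suppose that the arc of $C$ ends at the point where the arc of $C'$ starts. If the final angle of $C$ is $\pi+\vartheta$, then the normalized initial angle of $C'$ is at most $\vartheta$. Therefore
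$$\alpha_-(C)+\alpha_+(C')\ge\pi.\tag{3.1}$$
In particular, the two caps of a regular cut satisfy
$$\operatorname{osc}(C)+\operatorname{osc}(C')\ge2\pi.\tag{3.2}$$

*Step 2. The arc of a low cap $C$ carries two disjoint quarters, with angles $\alpha_+(C)$ and $\alpha_-(C)$ and total area at most $|C|$.*

Let $(x(s),y(s))$ be the arclength parametrization of the arc, with the base on $\{y=0\}$. Set $\psi:=\inf\theta$. Since $C$ is low, $\psi\in(0,\pi)$ and $\psi\le\theta\le\psi+\pi$. Thus $\xi:=y\cot\psi-x$ has derivative
$$w_\psi(\theta):=\sin\theta\cot\psi-\cos\theta=\frac{\sin(\theta-\psi)}{\sin\psi}\ge0 .$$
It follows that the arc stays in a strip whose trace on $\{y=0\}$ is the base. The open arc does not meet the base, so $y>0$ along it. By Green's formula,
$$|C|=\int y\,w_\psi(\theta)\,ds,\tag{3.3}$$
and the integrand is nonnegative.

Choose $s_0$ with $\theta(s_0^+)=\psi$. Let $s_1$ be the first time after $s_0$ at which $\theta$ reaches $\pi$. On $(s_0,s_1)$, the function $\bar\theta(s):=\sup_{(s_0,s]}\theta$ is Lipschitz, because $\theta$ only jumps downwards. It increases from $\psi$ to $\pi$. Let $S_+$ be the set of points of $(s_0,s_1)$ where $\theta$ and $\bar\theta$ are differentiable and $\bar\theta'>0$. On $S_+$ we have $\theta=\bar\theta$ and $\kappa=\bar\theta'$. Hence $\int_{S_+}\kappa=\pi-\psi=\alpha_+(C)$.

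We now discard the rest of the arc and consider the curve
$$(\tilde x(s),\tilde y(s)):=\int_{S_+\cap(s_0,s)}(\cos\theta,\sin\theta).$$
After reparametrization by arclength, it is a convex $C^{1,1}$ arc. Its curvature is $\kappa|_{S_+}$, and its tangent turns from $\psi$ to $\pi$. Together with the horizontal line through its initial point and the line of angle $\psi$ through its final point, it bounds a region of area
$$a_+=\int_{S_+}\tilde y\,w_\psi(\theta)\,ds\le\int_{s_0}^{s_1}y\,w_\psi(\theta)\,ds .$$
Here we used $\tilde y\le y$, which holds because $\sin\theta\ge0$ on $(s_0,s_1)$.

A horizontal shear makes the two lines orthogonal. Reflecting across them then produces a convex body of area $4a_+$. Blaschke's inequality for this body says that $(S_+,a_+)$ is a quarter.

Apply the same construction to the mirror image of $C$, and let $\psi':=\sup\theta-\pi\in(0,\psi]$. We obtain an interval $(s_2,s_3)$ on which $\theta>\pi$, and a quarter $(S_-,a_-)$ of angle $\alpha_-(C)$ with $S_-\subset(s_2,s_3)$ and
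$$a_-\le\int_{s_2}^{s_3}y\,w_{\psi'}(\theta)\,ds\le\int_{s_2}^{s_3}y\,w_\psi(\theta)\,ds .$$
The last inequality holds because $\cot\psi'\ge\cot\psi$ and $\sin\theta\le0$ there. Since $\theta<\pi$ on $(s_0,s_1)$, the two intervals are disjoint. By (3.3), $a_++a_-\le|C|$.

*Step 3. Every high cap contains one of the following:*

- *(a) a cap of a regular cut, with $\operatorname{osc}=\pi$;*
- *(b) two low caps of a cut through a fork, such that two of their four quarters have total angle at least $\pi$.*

Slide the base into the cap. This produces a decreasing family of caps of regular cuts, until the base shrinks to a tip or reaches a cut through a fork.

Along this family, $\operatorname{osc}$ is continuous. Indeed, near the initial point of the arc we have $\theta\in(0,\pi)$, so the motion of this point can only affect $\inf\theta$. When it passes a corner, the values of $\theta$ just before the corner exceed the value just after it, so $\inf\theta$ does not jump. The final point is treated symmetrically.

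If $\operatorname{osc}$ takes the value $\pi$, we are in case (a). This necessarily happens if the base shrinks to a tip, since then $\operatorname{osc}\to0$. Otherwise we reach a cut through a fork, with $\operatorname{osc}>\pi$ along the way. Two caps $C_1,C_2$ of this cut lie in the original cap. If one of them is high, we start again from it, which can happen only finitely many times.

Suppose then that both are low. If one of them is the long cap, (b) follows from (3.1). If they are the two short caps, the oscillation of the moving cap converges to
$$\max_i\alpha_+(C_i)+\max_i\alpha_-(C_i).$$
This number is thus at least $\pi$, and (b) holds again.

*Step 4. Conclusion.* By Steps 2 and 3, every cap $C$ with $\operatorname{osc}(C)\ge\pi$ carries two disjoint quarters with total angle at least $\pi$ and total area at most $|C|$. So we are done if some regular cut has two such caps.

Otherwise, by (3.2), there is a high cap, and case (a) cannot occur. We thus find a cut as in (b). If its third cap is high, that cap provides the two remaining quarters. If its three caps are low, we apply (3.1) at both endpoints of the cut. The two quarters of the long cap and one quarter from each short cap then have total angle at least $2\pi$. ∎

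### 3.2. Relatively convex subsets of a polygon

Let $Q$ be an open simple polygon. We denote by $\mathcal K(Q)$ the class of open sets $F\subset Q$, possibly empty or disconnected, such that
$$x,y\in F\ \text{ and }\ [x,y]\subset Q\quad\Longrightarrow\quad[x,y]\subset F .$$
Equivalently, $F\cap D$ is convex for every open convex set $D\subset Q$. Note that $Q\in\mathcal K(Q)$. A vertex of $Q$ is *reflex* if its interior angle exceeds $\pi$.

**Lemma 3.2.**

1. *$\mathcal K(Q)$ is compact in $L^1$, and $(F,r)\mapsto c_r(F)$ is finite and lower semicontinuous on $\mathcal K(Q)\times[0,+\infty)$.*
2. *Each $F\in\mathcal K(Q)$ has finitely many components. They belong to $\mathcal K(Q)$, and their boundaries can meet only at reflex vertices.*
3. *Each component $\Omega$ is a Jordan domain. Every $p\in\partial\Omega$, with finitely many exceptions, is the center of a disk $B$ such that $\Omega\cap B$ is convex. Near an exceptional point, $\partial\Omega$ consists of two convex arcs meeting at an interior angle in $(\pi,2\pi)$.*

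*Proof.* (1) Take countably many open convex sets $D_i\subset Q$ such that every segment in $Q$ lies in one of them. Given a sequence $F_n\in\mathcal K(Q)$, Blaschke's selection theorem gives a subsequence along which each $F_n\cap D_i$ converges in $L^1$ to an open convex set $K_i$. Open convex sets that agree almost everywhere are equal. Hence $F:=\bigcup_iK_i$ satisfies $F\cap D_i=K_i$. Thus $F\in\mathcal K(Q)$ and $F_n\to F$.

In a triangulation of $Q$, a set $F\in\mathcal K(Q)$ meets each open triangle in a convex set. So $P$ is bounded on $\mathcal K(Q)$. On a line avoiding the vertices, $F$ has at most one chord in each chord of $Q$. Therefore
$$M_r(F)=\tfrac12\big|\{(x,\omega):[x,x+r\omega]\subset F\}\big|=\tfrac12\big|\{(x,\omega):x,\,x+r\omega\in F,\ [x,x+r\omega]\subset Q\}\big|.\tag{3.4}$$
This quantity is Lipschitz in $F$ for the $L^1$ distance. It is also Lipschitz in $r$, with constant $P(F)$. We conclude by (2.1) and the lower semicontinuity of $P$.

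(2) For $D\subset Q$ open and convex, $F\cap D$ is connected, so it lies in a single component. Apply this to the triangles, and to the sets $Q\cap B$ where $B$ is a small disk not centered at a reflex vertex.

(3) We first claim that if $\Gamma$ is a Jordan curve, $p\in\Gamma$ and $\Gamma\setminus\{p\}\subset\Omega$, then the interior $V$ of $\Gamma$ is contained in $\Omega$. Since $Q$ is a Jordan domain, $V\subset Q$. If $V\setminus\Omega$ is not empty, it contains a point $q$ farthest from $p$. Let $B\subset V$ be a disk centered at $q$. The convex set $\Omega\cap B$ contains $\{x\in B:|x-p|>|q-p|\}$, hence it contains $q$. This contradiction proves the claim. In particular, $\Omega$ is simply connected.

If $p\in\partial\Omega$ is not a reflex vertex, then $Q\cap B$ is convex for a small disk $B$ centered at $p$, and so is $\Omega\cap B$.

If $p$ is a reflex vertex, $Q\cap B$ is a union of two open half-disks. After shrinking $B$, the set $\Omega\cap B$ is a union of at most two open convex sets having $p$ on their boundary. Hence $(p,x]\subset\Omega$ for every $x\in\Omega\cap B$. Two such segments with different directions can be joined by a path in $\Omega$. This yields a Jordan curve through $p$, which coincides with the two segments near $p$. By the claim, the sector of $Q$ between them lies in $\Omega$ near $p$.

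The directions pointing from $p$ into $\Omega\cap B$ therefore form an interval, of length $\alpha<2\pi$. If $\alpha\le\pi$, then $\Omega\cap B$ lies in a convex sector of $Q$, and it is convex. If $\alpha>\pi$, the bisector splits $\Omega\cap B$ into two convex sets, which gives the stated description.

Thus $\partial\Omega$ is a compact one-dimensional manifold with $\Omega$ on one side. As $\Omega$ is simply connected, $\partial\Omega$ is a single Jordan curve. ∎

### 3.3. A differential inequality for the deficit

We define the deficit
$$\Delta_r(F):=c_r(F)-\Phi_r(|F|).$$
The function $r\mapsto c_r(F)$ is convex, and its left derivative is $\partial_r^-c_r(F)=\mu_F(\ell<r)$.

**Proposition 3.3.** *Let $F\in\mathcal K(Q)$ with $|F|=\pi R^2$, and let $0<r<2R$. If $F$ minimizes $\Delta_r$ in $\mathcal K(Q)$, then*
$$\partial_r^-\Delta_r(F)\ge0 .$$
*If moreover $F$ is convex and equality holds, then $F$ is a disk.*

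*Proof.* Write $r=2R\sin\varphi$ and $\lambda:=\varphi-\sin\varphi>0$. Fix a component $\Omega$ of $F$. We proceed in four steps.

*Step 1. Inward variations.* Let $p\in\partial\Omega$ be the center of a disk $B$ such that $\Omega\cap B$ is convex. Near $p$, in suitable coordinates, $\Omega$ is the subgraph of a concave Lipschitz function $v$.

Let $I$ be a small interval, and let $\bar v$ be the affine function that agrees with $v$ at the endpoints of $I$. For $s\in(0,1]$, replace $v$ on $I$ by $v-s(v-\bar v)$. The new function is still concave. This removes from $\Omega$ a set $Z$, with $\overline Z\subset B$ and $\operatorname{diam}Z<r$, and it decreases the perimeter by some $\delta\ge0$.

The set $(\Omega\setminus Z)\cap B$ is convex. Hence a segment contained in $\Omega$, with endpoints outside $Z$, does not meet $Z$. It follows that $F\setminus Z\in\mathcal K(Q)$. It also follows from (3.4) that
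$$M_r(F)-M_r(F\setminus Z)=\int_Z\Theta(z)\,dz,\qquad\Theta(z):=\big|\{\omega:[z,z+r\omega]\subset\Omega\}\big| .$$
By (2.1) and (2.5), the inequality $\Delta_r(F\setminus Z)\ge\Delta_r(F)$ becomes
$$r\,\delta\le\int_Z\big(\pi-\Theta(z)-2\lambda\big)\,dz+o(|Z|).\tag{3.5}$$

*Step 2. Regularity.* Take $s=1$. Since $v'$ is bounded and $\bar v'$ is its mean on $I$, we have $\delta\ge c\int_I(v'-\bar v')^2$ for some $c>0$ independent of $I$. On the other hand,
$$|Z|=\int_I(v-\bar v)\le|I|^{3/2}\|v'-\bar v'\|_{L^2(I)} .$$
Thus (3.5) gives $\int_I(v'-\bar v')^2\le C|I|^3$ for all small intervals $I$. By Campanato's criterion, $v'$ is locally Lipschitz. So $\partial\Omega$ is locally $C^{1,1}$ away from the exceptional points of Lemma 3.2.

*Step 3. A bound on the curvature.* For a nonexceptional point $p$ and a direction $\omega$ with $\omega\cdot\nu(p)<0$, let $\ell(p,\omega)>0$ be the first time at which the ray $p+t\omega$ leaves $\Omega$. We define $\phi(p)\in[0,\pi/2]$ by
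$$2\phi(p):=\big|\{\omega:\ \omega\cdot\nu(p)<0,\ \ell(p,\omega)\le r\}\big| .$$

Suppose that $\ell(p,\omega)>r$. Then $[z,z+r\omega]\subset\Omega$ for every $z\in\Omega$ close enough to $p$. Indeed, a short initial piece of this segment lies in $\Omega$ by convexity of $\Omega\cap B$, and the rest does because $\Omega$ is open. By Fatou's lemma,
$$\limsup_{\Omega\ni z\to p}\big(\pi-\Theta(z)\big)\le2\phi(p).$$

Assume now that $\kappa=\kappa(p)$ exists and is positive. Choose coordinates centered at $p$ in which $v'(t)=-\kappa t+o(t)$, and take $I=[-h,h]$. As $h\to0$,
$$\delta=\tfrac13(2s-s^2)\kappa^2h^3+o(h^3),\qquad|Z|=\tfrac23\,s\kappa h^3+o(h^3).$$
Insert this in (3.5), then let $h\to0$ and finally $s\to0$. We obtain
$$\frac{r\kappa(p)}2+\lambda\le\phi(p)\le\frac\pi2\qquad\text{for a.e. }p\in\{\kappa>0\}.\tag{3.6}$$
In particular, $\kappa$ is bounded, and $\Omega$ is piecewise convex.

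*Step 4. Counting short chords.* By Lemma 3.2(2), on almost every line, the chords of $\Omega$ are chords of $F$. Parametrizing them by their initial point gives
$$\mu_F(\ell<r)\ge\mu_\Omega(\ell<r)=\frac12\int_{\partial\Omega}\int_{\{\omega\cdot\nu(p)<0,\ \ell(p,\omega)<r\}}|\omega\cdot\nu(p)|\,d\omega\,d\mathcal H^1_p .$$

If $\{\omega:\ell(p,\omega)=r\}$ has positive measure, then $\partial\Omega\cap\partial B_r(p)$ has positive length. As $\partial\Omega$ has finite length, this happens for at most countably many $p$. So for almost every $p$, the inner integral is taken over a set of measure $2\phi(p)$. Among such sets, it is smallest for the directions closest to the tangent line. Its value is then $2\int_0^{\phi(p)}\sin t\,dt$. Therefore
$$\mu_F(\ell<r)\ge\int_{\partial\Omega}(1-\cos\phi).\tag{3.7}$$

Set $\beta:=\cos\varphi$, and note that $r\kappa/2+\lambda=\varphi+(R\kappa-1)\sin\varphi$. By (3.6) and Lemma A.1, almost everywhere on $\{\kappa>0\}$,
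$$1-\cos\phi\ge(1-\beta)\Big[\Big(1+\frac{3\beta}2\Big)R\kappa-\frac{3\beta}2(R\kappa)^{1/3}\Big].\tag{3.8}$$
We integrate (3.8) over the set $S$ of Proposition 3.1. Since $|\Omega|\le\pi R^2$, we find
$$\mu_F(\ell<r)\ge(1-\beta)\Big[\Big(1+\frac{3\beta}2\Big)2\pi R-\frac{3\beta}2\,2\pi R\Big]=2\pi R(1-\cos\varphi).$$
By (2.5), this is the inequality $\partial_r^-\Delta_r(F)\ge0$.

Finally, assume that $F$ is convex and that equality holds. Then $\phi=0$ almost everywhere outside $S$, so that $\kappa=0$ there by (3.6). Also, (3.8) is an equality almost everywhere on $S$, so that $\kappa\le1/R$ there by Lemma A.1. Thus $\partial F$ is $C^{1,1}$ with $\kappa\le1/R$.

The support function $h_F$ then satisfies $h_F''+h_F\ge R$ in the sense of measures. Hence $h_F-R$ is a support function, and $F$ contains a disk of radius $R$. As $|F|=\pi R^2$, the set $F$ is this disk. ∎

### 3.4. Proof of Theorems 1 and 2

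*Proof of Theorem 1.* Suppose first that $\Delta_{r_1}(Q)<0$ for a simple polygon $Q$ and some $r_1>0$. Choose $\eta>0$ such that $\Delta_{r_1}(Q)+\eta r_1<0$. By Lemma 3.2, the function
$$(F,r)\longmapsto\Delta_r(F)+\eta r$$
attains its minimum on $\mathcal K(Q)\times[0,r_1]$ at some pair $(F,r)$. This minimum is negative, so $\Delta_r(F)<0$. In particular, $r>0$ and $|F|=\pi R^2>0$.

If $r\ge2R$, then (2.3) and the isoperimetric inequality give $c_r(F)\ge2\pi Rr-\pi|F|=\Phi_r(|F|)$, which is impossible. So $r<2R$, and Proposition 3.3 yields $\partial_r^-\Delta_r(F)\ge0$. But minimality with respect to $r$ gives $\partial_r^-\Delta_r(F)\le-\eta$. This contradiction proves the theorem for polygons.

Let now $E$ be a Jordan domain with rectifiable boundary, and let $f:B_1\to E$ be a conformal map. As $t\uparrow1$, the smooth Jordan domains $f(B_t)$ increase to $E$, and their perimeters converge to the length of $\partial E$ [9, Chapter 3]. Approximating these domains, we obtain simple polygons $Q_n\subset E$ with $|Q_n|\to|E|$ and $P(Q_n)\to P(E)$. Since $M_r(Q_n)\le M_r(E)$, formula (2.1) gives
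$$c_r(E)\ge\limsup_nc_r(Q_n)\ge\Phi_r(|E|).\qquad∎$$

*Proof of Theorem 2.* We use (2.4) with $\varepsilon=1$. By (2.3) and Theorem 1,
$$e_r(E)\ge c_r(E)\ge\Phi_r(|E|)\qquad\text{for every }r>0.$$
Integrating against $m$ gives the inequality.

Assume that equality holds and that $g>0$ on $(0,r_0)$. Then, for almost every $r<r_0$, we have $N_r(E)=M_r(E)$ and $\Delta_r(E)=0$. The first identity shows that $[x,x']\subset\overline E$ for almost every pair $x,x'\in E$ with $|x-x'|<r_0$. By density, the same is true for all pairs in $\overline E$ at distance less than $r_0$. By Tietze's theorem, $\overline E$ is convex, and so is its interior $E$.

Let $|E|=\pi R^2$, choose $r<2R$ with $\Delta_r(E)=0$, and let $Q$ be a square containing $E$. The elements of $\mathcal K(Q)$ are convex. By Theorem 1, $E$ minimizes $\Delta_r$ in $\mathcal K(Q)$. By Theorem 1 again, $\Delta_s(E)\ge0$ for $s<r$, so that $\partial_r^-\Delta_r(E)\le0$. Proposition 3.3 shows that $E$ is a disk. ∎

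## 4. Minimizers are disks or annuli

In this section, $E$ is a set of finite perimeter with $|E|=\pi$, decomposed as in Theorem 2.2. We define $R\ge1$ and $\rho\ge0$ by
$$\pi R^2=\sum_j|U_j|,\qquad\pi\rho^2=\sum_{j,k}|H_{jk}| .$$
By the isoperimetric inequality these sums are finite, and
$$R^2-\rho^2=1,\qquad P(E)\ge2\pi u,\qquad\text{where }u:=R+\rho .\tag{4.1}$$

### 4.1. Proof of Theorem A

We proceed in three steps.

*Step 1. Comparison with a concentric annulus.* For $H\subset U$, let
$$W(H,U):=\iint_{H\times U^c}G_\varepsilon(x-y)\,dx\,dy .$$
From the definition of the nonlocal perimeter,
$$P_{G_\varepsilon}(U\setminus H)=P_{G_\varepsilon}(U)+P_{G_\varepsilon}(H)-4W(H,U).\tag{4.2}$$
Moreover, $P_{G_\varepsilon}$ is countably subadditive and bounded by $P$. Theorem 2.2 thus gives
$$\mathcal F(E)\ge\sum_j\mathcal F(U_j)+\sum_{j,k}\mathcal F(H_{jk})+4\gamma\sum_jW(H_j,U_j).\tag{4.3}$$

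Let $f(a)$ be the value of $\mathcal F$ on a disk of area $a$. By (H2) and (H3), $g$ is positive near $0$. Since $\mathcal F=(1-\gamma)P+\gamma\mathcal E$ with $0<\gamma\le1$, Theorem 2 and the isoperimetric inequality yield
$$\mathcal F(U)\ge f(|U|)$$
for every Jordan domain $U$ with rectifiable boundary, with equality only for disks. By Lemma 2.1, $f(a)/a$ is strictly decreasing. Hence
$$\sum_j\mathcal F(U_j)\ge f(\pi R^2),\qquad\sum_{j,k}\mathcal F(H_{jk})\ge f(\pi\rho^2).\tag{4.4}$$
Equality in both forces that there is a single $U_j$, that there is at most one hole, and that these sets are disks.

To bound the last term of (4.3), translate the pairs $(H_j,U_j)$ so that the bounded sets $U_j$ become disjoint. Let $H$ and $U$ be the unions of the translated sets. Then $\sum_jW(H_j,U_j)\ge W(H,U)$. By (H3), we can write $G_\varepsilon=\int_0^\infty\mathbf 1_{B_t}\,d\zeta(t)$ almost everywhere, for a nonnegative measure $\zeta$. For each $t$,
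$$\iint_{H\times U^c}\mathbf 1_{B_t}(x-y)\,dx\,dy=\pi t^2|H|-\iint_{H\times U}\mathbf 1_{B_t}(x-y)\,dx\,dy .$$
Riesz's inequality then gives $W(H,U)\ge W(B_\rho,B_R)$. Combining this with (4.2)–(4.4), we obtain
$$\mathcal F(E)\ge f(\pi R^2)+f(\pi\rho^2)+4\gamma W(B_\rho,B_R)=\mathcal F(A_\rho).\tag{4.5}$$

*Step 2. Existence.* By (2.2), (2.4) and dominated convergence, $\rho\mapsto\mathcal F(A_\rho)$ is continuous on $[0,+\infty)$. By (2.3),
$$\mathcal F(A_\rho)\ge\gamma\int\big(rP(A_\rho)-\pi^2\big)_+\,dm(r)\longrightarrow+\infty\qquad\text{as }\rho\to\infty .$$
So this function attains its minimum. By (4.5), the corresponding set $A_\rho$ solves $(\mathcal P_{\gamma,\varepsilon})$.

*Step 3. Classification.* If $E$ is a minimizer, then (4.5) is an equality. Hence $A_\rho$ is a minimizer, and equality holds in (4.4). Up to a translation, either $E=B_1$, or $E=B_R\setminus B_\rho(y)$ with $\rho>0$, $|y|\le R-\rho$ and
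$$W(B_\rho(y),B_R)=W(B_\rho,B_R).$$

Suppose that $y\ne0$. Write $|B_t(x)\setminus B_R|=V_t(|x|)$. The function $V_t$ is continuous and nondecreasing, and it is strictly increasing on $(|R-t|,R+t)$. The sets $B_\rho(y)\setminus B_\rho$ and $B_\rho\setminus B_\rho(y)$ have the same area, and $V_t(|x|)\le V_t(\rho)$ on the second one. Therefore
$$0=W(B_\rho(y),B_R)-W(B_\rho,B_R)\ge\int_0^\infty\int_{B_\rho(y)\setminus B_\rho}\big(V_t(|x|)-V_t(\rho)\big)\,dx\,d\zeta(t).$$
The inner integral is nonnegative, and it is positive when $|R-t|<\rho+|y|$. So $\zeta$ vanishes on $(R-\rho-|y|,\,R+\rho+|y|)$. This means that $g(\cdot/\varepsilon)$ is constant on this interval. ∎

### 4.2. Minimality of the unit disk

The next lemma shows that holes can only slightly violate the inequality $e_r(E)\ge e_r(B_1)$.

**Lemma 4.1.** *For every set $E$ of finite perimeter with $|E|=\pi$, and every $r>0$,*
$$e_r(E)-e_r(B_1)\ge-6\cdot10^{-4}\,r\,\big(P(E)-2\pi\big).$$
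*If $P(E)\le6\pi$, then $e_r(E)\ge e_r(B_1)$.*

*Proof.* By (2.3), $e_r(E)\ge rP(E)-\pi^2$. If $r\ge2$, this is at least $2\pi r-\pi^2=e_r(B_1)$. If $r(P(E)-2\pi)\ge\pi^2$, it is at least $2\pi r\ge e_r(B_1)$. In view of (4.1), we may therefore assume that
$$x:=\frac r2<1\qquad\text{and}\qquad r(u-1)<\frac\pi2 .\tag{4.6}$$

We have $\mathbf 1_E=\sum_j\mathbf 1_{U_j}-\sum_{j,k}\mathbf 1_{H_{jk}}$. The triangle inequality in (2.2), followed by Theorem 1 and Lemma 2.1, gives
$$e_r(E)\ge\sum_je_r(U_j)+\sum_{j,k}e_r(H_{jk})\ge\Phi_r(\pi R^2)+\Phi_r(\pi\rho^2).\tag{4.7}$$

*Case 1: $\rho<x$.* Here $\Phi_r(\pi\rho^2)=\pi\rho(4x-\pi\rho)$. By (2.5),
$$\Phi_r(\pi)-\Phi_r(\pi R^2)\le2\pi\rho^2(\arcsin x-x)\le\pi\rho^2(\pi-2)x^3 .$$
So $e_r(E)\ge e_r(B_1)$ as soon as
$$\rho\big(\pi+(\pi-2)x^3\big)\le4x .$$
If $x\le0.9$, this holds because $\rho<x$ and $\pi+0.729(\pi-2)<4$. If $x>0.9$, then (4.6) gives $\rho\le u-1<\pi/(4x)$. In that case it holds because
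$$\frac\pi{x^2}+(\pi-2)x\le\frac\pi{0.81}+\pi-2<\frac{16}\pi .$$

*Case 2: $\rho\ge x$.* By (2.6), (4.7) and the inequality $1/R+1/\rho\ge4/u$,
$$e_r(E)-e_r(B_1)\ge\frac{\pi r^3}{12}\Big(\frac4u-1-0.29x^2\Big).$$
The right-hand side is positive if $u\le3$. By (4.1), this covers the case $P(E)\le6\pi$.

If $u>3$, then (4.6) gives $x<\pi/8$, so that $1+0.29x^2<1.05$. Using (4.1) and (4.6) again, we get
$$\frac{e_r(B_1)-e_r(E)}{r\,(P(E)-2\pi)}\le\frac{r^2\,(1.05-4/u)_+}{24\,(u-1)}\le\frac{\pi^2}{96}\,\frac{(1.05-4/u)_+}{(u-1)^3}.$$
By concavity, $(1.05-4/u)_+\le0.28\,(u-3.8)_+$. Moreover, $(u-3.8)_+/(u-1)^3$ is maximal at $u=5.2$, where it is less than $0.019$. The quotient is thus at most $0.103\cdot0.28\cdot0.019<6\cdot10^{-4}$. ∎

*Proof of Theorem B.* We integrate Lemma 4.1 against $m$. By (2.4) and $\int r\,dm=1$,
$$\mathcal F(E)-\mathcal F(B_1)\ge(1-1.0006\,\gamma)\big(P(E)-2\pi\big).\tag{4.8}$$
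If $\gamma\le0.999$, the right-hand side is positive unless $E$ is a disk. This proves case (1).

In case (2), we have $\gamma<1$ and $\mathcal F(B_1)<6\pi(1-\gamma)$. If $P(E)>6\pi$, then
$$\mathcal F(E)\ge(1-\gamma)P(E)>\mathcal F(B_1).$$
If $P(E)\le6\pi$, then Lemma 4.1 gives
$$\mathcal F(E)-\mathcal F(B_1)\ge(1-\gamma)\big(P(E)-2\pi\big),\tag{4.9}$$
which is positive unless $E$ is a disk.

Finally,
$$\mathcal E(B_1)=\int_0^\infty4g(s)s^2\,\frac{\Phi_{\varepsilon s}(\pi)}{\varepsilon s}\,ds .$$
This tends to $0$ with $\varepsilon$ by dominated convergence, because $\Phi_r(\pi)/r\le\min(2\pi,\pi r^2/2)$. ∎

### 4.3. The transition from disks to annuli

*Proof of Theorem C.* Define
$$\gamma_c(\varepsilon):=\inf_{\rho>0}\ \frac{P(A_\rho)-P(B_1)}{\big(P_{G_\varepsilon}(A_\rho)-P_{G_\varepsilon}(B_1)\big)_+}.$$
By (4.8) with $\gamma=1$, we have $\gamma_c(\varepsilon)\ge1/1.0006>0.999$. If $\gamma<\gamma_c(\varepsilon)$, then $\mathcal F(A_\rho)>\mathcal F(B_1)$ for all $\rho>0$. If $\gamma>\gamma_c(\varepsilon)$, then $\mathcal F(A_\rho)<\mathcal F(B_1)$ for some $\rho>0$. Theorem A gives the first assertion.

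Assume now that $b<\infty$. Fix $\sigma>0$ and let $\gamma=1-\sigma b\varepsilon^2$. We have $\int r^3\,dm=24\,b\varepsilon^2$. By Lemma 2.1 and dominated convergence, for each fixed $t>0$,
$$\mathcal E(B_t)=\frac{2\pi b\varepsilon^2}t+o(\varepsilon^2).$$
For fixed $\rho>0$, we also have
$$W(B_\rho,B_R)\le\pi\rho^2\int_{\{|z|>R-\rho\}}G_\varepsilon\le\frac{\pi\rho^2\varepsilon^2}{(R-\rho)^3}\int_{\{|z|>(R-\rho)/\varepsilon\}}|z|^3G(z)\,dz=o(\varepsilon^2).$$

Since $R-\rho=1/u$, we have $1/R+1/\rho=k(u):=4u^3/(u^4-1)$. By (4.2), as $\varepsilon\to0$,
$$\frac{\mathcal F(A_\rho)-\mathcal F(B_1)}{2\pi b\varepsilon^2}\longrightarrow\sigma(u-1)+k(u)-1 .$$
If $\sigma<\sigma_*$, this limit is negative for some $\rho$. Hence $\gamma_c(\varepsilon)<1-\sigma b\varepsilon^2$ for small $\varepsilon$.

Let now $\sigma>\sigma_*$. If $1<u\le3$, then $\mathcal F(A_\rho)>\mathcal F(B_1)$ by (4.9). If $u>3$, then $\rho>1$ and $k(u)\le k(3)$. By (4.7) and (2.6),
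$$\mathcal E(A_\rho)\ge\frac{\pi k(u)}{12}\int_0^2r^3\,dm=2\pi b\varepsilon^2\big(k(u)-o(1)\big),$$
uniformly in $u>3$. It follows that
$$\frac{\mathcal F(A_\rho)-\mathcal F(B_1)}{2\pi b\varepsilon^2}\ge\sigma(u-1)+k(u)-1-o(1)\ge2(\sigma-\sigma_*)-o(1).$$
So for small $\varepsilon$, every $A_\rho$ with $\rho>0$ has larger energy than $B_1$. This gives $\gamma_c(\varepsilon)\ge1-\sigma b\varepsilon^2$ and concludes the proof. ∎

**Remark 4.2.** The functional $F_{\lambda,\alpha}$ of [20] is $\mathcal F$ with
$$G(x)=\frac{e^{-|x|}}{4|x|},\qquad\varepsilon=\frac1{\lambda\alpha},\qquad\gamma=\frac1{2\pi\alpha^2},\qquad b=\frac14 .$$
The regime considered there is $\lambda\to\infty$ with $\lambda^2(1-\gamma)\to\sigma>0$, that is, $(1-\gamma)/(b\varepsilon^2)\to2\sigma/\pi$.

By Theorems A and C, for large $\lambda$, the minimizers are disks if $\sigma>\pi\sigma_*/2$, and concentric annuli if $\sigma<\pi\sigma_*/2$. The number $\pi\sigma_*/2\approx0.1127$ is the threshold $\bar\sigma$ of [20]. The convergence of the inner radii follows from [20, Corollary 2.5]. This proves [20, Conjecture 2.6].

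## Appendix A. An additional computation for Section 3

**Lemma A.1.** *Let $\varphi\in(0,\pi/2)$ and $\beta=\cos\varphi$. For every $t>0$ such that $\vartheta(t):=\varphi+(t-1)\sin\varphi\le\pi/2$, we have*
$$1-\cos\vartheta(t)\ge(1-\beta)\Big[\Big(1+\frac{3\beta}2\Big)t-\frac{3\beta}2\,t^{1/3}\Big].$$
*The inequality is strict if $t>1$.*

*Proof.* Let $q(t)$ be the difference of the two sides, divided by $1-\beta$. Using $\sin^2\varphi=(1-\beta)(1+\beta)$, we find
$$q(0)\ge0,\qquad q(1)=q'(1)=0,\qquad q''(t)=(1+\beta)\cos\vartheta(t)-\frac\beta3\,t^{-5/3}.$$

On $(0,1]$ we have $\vartheta\in(0,\pi/2)$, so $q''$ is concave. It is positive at $1$ and negative near $0$. Hence there is $t_0\in(0,1)$ such that $q$ is concave on $[0,t_0]$ and convex on $[t_0,1]$. On $[t_0,1]$, the function $q$ lies above its tangent at $1$, so $q\ge0$. On $[0,t_0]$, we then have $q\ge\min(q(0),q(t_0))\ge0$.

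Let now $t>1$. The function $\cos\vartheta$ is concave on $[1,t]$, equal to $\beta$ at $1$, and nonnegative at $t$. Therefore
$$q''(\tau)\ge\beta\,\frac{t-\tau}{t-1}-\frac\beta3\qquad\text{for }\tau\in[1,t].$$
We conclude that
$$q(t)=\int_1^t(t-\tau)\,q''(\tau)\,d\tau\ge\beta(t-1)^2\Big(\frac13-\frac16\Big)>0 .\qquad∎$$
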